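\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\FIN}{\mathcal{F}\mathrm{in}}
\newcommand{\FBC}{\mathcal{F}\mathrm{bc}}
\newcommand{\VCYC}{\mathcal{V}\mathrm{cyc}}
\newcommand{\NK}{N\!K}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Nil}{Nil}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
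\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother
\title[Scaling operators and the relative assembly map]
{Scaling operators on Nil-terms and the relative assembly map in algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act on a regular ring or on a regular additive category. L\"uck has shown that the $K$-theoretic relative assembly map from the finite to the virtually cyclic subgroups is bijective after inverting the primes which are orders of elements of $G$ and are not invertible in the coefficients. We give a short proof. It rests on two facts about the operator which multiplies a nilpotent endomorphism by an integer $N$. Its kernel on any twisted Nil-group is $N$-primary torsion, and it vanishes for a group ring of a group of order $N$ with regular coefficients. Both facts follow from Quillen's basic theorems. No induction theory, Frobenius or Verschiebung operators, Witt vectors, or localization theorems for Nil-groups are used.
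\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of~\cite{Lueck}. We begin with the statements and then compare the method with earlier ones. Groups are discrete, additive categories are small, and the $K$-theory of an additive category is non-connective.

\subsection{On the relative assembly map for regular coefficients}

Let a group $G$ act on an additive category $\cala$. We write $H_*^G(-;\bfK_\cala)$ for the associated $G$-homology theory, whose value on $G/H$ is $K_*(\cala[H])$, see~\cite{BR}. Let $E_{\FIN}(G)$ and $E_{\VCYC}(G)$ be the classifying spaces for the finite and for the virtually cyclic subgroups.

\begin{notation}
Call an integer $N$ \emph{invertible in $\cala$} if $N\cdot\id_X$ is an isomorphism for every object $X$. Denote by $\calp(G,\cala)$ the set of those primes which occur as the order of an element of $G$ and are not invertible in $\cala$.
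\end{notation}

\begin{theorem}[L\"uck]\label{the:main}
Let $\cala$ be a regular additive category with an action of a group $G$, and put $\calp=\calp(G,\cala)$. For every $n\in\IZ$ the relative assembly map induces an isomorphism
\[
H_n^G(E_{\FIN}(G);\bfK_\cala)\otimes\IZ[\calp^{-1}]
\xrightarrow{\cong}
H_n^G(E_{\VCYC}(G);\bfK_\cala)\otimes\IZ[\calp^{-1}].
\]
\end{theorem}

For the finitely generated free modules over a regular ring with $G$-action, this is~\cite[Theorem~1.2]{Lueck}. It also contains the version for $\Lambda$-linear categories~\cite[Theorem~9.1]{Lueck}, since a prime which is invertible in $\Lambda$ is invertible in $\cala$. For rings with trivial action, the case $\calp=\emptyset$ is in L\"uck--Reich~\cite{LR}. The rational statement is due to Grunewald~\cite[Theorem~5.11]{Grunewald} for $\IZ$ and to L\"uck--Steimle~\cite[Theorem~0.3]{LSsplit} for regular rings.

\subsection{On torsion in twisted Nil-terms}

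For an automorphism $\Phi$ of an additive category $\calb$, let $\NK_n(\calb,\Phi)$ be the kernel of the map $K_n(\calb_\Phi[t])\to K_n(\calb)$ given by $t\mapsto 0$. A standard reduction derives Theorem~\ref{the:main} from the first assertion of the next result.

\begin{theorem}\label{the:nil}
Let $\Phi$ be any automorphism of an additive category $\calb$, and let $n\in\IZ$.
\begin{enumerate}
\item\label{the:nil:group} If $\calb=\cala[F]$ for a finite group $F$ acting on a regular additive category $\cala$, then $\NK_n(\calb,\Phi)\otimes\IZ[\calp(F,\cala)^{-1}]=0$;
\item\label{the:nil:char} If an integer $N\ge1$ annihilates all morphisms of $\calb$, then $\NK_n(\calb,\Phi)[1/N]=0$.
\end{enumerate}
\end{theorem}

Earlier cases of~\eqref{the:nil:group} were treated by Weibel~\cite{Weibel}, Kuku--Tang~\cite{KT}, and Hambleton--L\"uck~\cite{HL}. The automorphisms needed for Theorem~\ref{the:main} are handled in~\cite{Lueck}. For certain commutative coefficient rings, including $\IZ$, Chinburg--Pappas--Taylor~\cite{CPT} use pro-excision to prove the stronger statement that the Nil-groups twisted by an automorphism of $F$ have finite exponent. Our argument gives no uniform exponent.

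Assertion~\eqref{the:nil:char} is a by-product. It is the Nil-theoretic input for the results of~\cite{Lueck} on Hecke algebras in positive characteristic, and is proved in~\cite[Section~10]{Lueck} with Witt vectors, following~\cite{Weibel}.

\subsection{On the method of proof}

Let $S_N$ be the operator on Nil-groups which replaces a nilpotent endomorphism $\varphi$ by $N\varphi$. We prove two statements.
\begin{itemize}
\item The kernel of $S_N$ is $N$-primary torsion (Theorem~\ref{the:kernel}). The reason is that, for nilpotent $\sigma$ and a large power $q$ of $N$, the operator $(1-\sigma)^q$ is an integral polynomial in $N\sigma$.
\item For $\cala[F]$ we have $S_{|F|}=0$ (Theorem~\ref{the:averaging}). The reason is that averaging over $F$ factors $S_{|F|}$ through the Nil-group of all finitely presented modules, which vanishes by d\'evissage.
\end{itemize}

These two arguments replace Sections~3--8 of~\cite{Lueck}. There Frobenius and Verschiebung operators are compared with restriction and induction, $K$-theory is made a module over the Swan Green functor, and Dress induction is applied to suitable finite quotients of $F\rtimes\IZ$. That route also yields a generation theorem for Nil-groups with arbitrary coefficients, which we neither use nor reprove.

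The closest relative of our proof is the method of Weibel~\cite{Weibel}, adapted to certain twisted group rings by Grunewald~\cite{Grunewald}. It has two inputs. One is Vorst's theorem~\cite{Vorst} that inverting $S_N$ on Nil-groups amounts to inverting $N$ in the ring. The other is the continuous action of the big Witt vectors due to Stienstra~\cite{Stienstra} and Weibel; see also Sosnilo~\cite{Sosnilo} for localizing invariants. Theorem~\ref{the:averaging} makes the first input unnecessary. Theorem~\ref{the:kernel} is a known consequence of the second, and we verify directly the single relation behind it.

The filtration by nilpotence degree goes back to Farrell~\cite{Farrell}, and Section~\ref{sec:kernel} elaborates the characteristic sequence of an endomorphism~\cite[Chapter~XII]{Bass}. The averaging maps are those of Maschke's theorem. Lemma~\ref{lem:compare} is the usual argument for the vanishing of Nil-groups of regular coherent rings, as in Waldhausen~\cite{Waldhausen}. What appears to be new is the factorization in the proof of Theorem~\ref{the:averaging}, together with the direct proof of Theorem~\ref{the:kernel}.

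\tableofcontents

\section{Basics about modules and Nil-categories}

\subsection{Modules over an additive category}

The \emph{ring of} an additive category $\calb$ is $B=\bigoplus_{X,Y}\mor_\calb(X,Y)$. The product is composition, and is zero for morphisms which are not composable. The finite sums of distinct identities $\id_X$ serve as local units. By a \emph{$B$-module} we mean a right module $M$ with $MB=M$, which is the same as a contravariant additive functor from $\calb$ to abelian groups. The modules $\id_X\cdot B$ play the role of the finitely generated free modules. By the Yoneda Lemma, the idempotent completion of $\calb$ is equivalent to the category $\bfP$ of finitely generated projective $B$-modules. A reader interested only in rings may take $B$ to be a ring with unit throughout.

Following~\cite[Definition~6.2]{BL}, we call $\calb$ \emph{regular coherent} if every finitely presented $B$-module has a finite resolution by modules in $\bfP$. The finitely presented modules then form an abelian subcategory of all modules. We call $\calb$ \emph{regular} if, in addition, submodules of finitely generated modules are finitely generated. For rings these are the usual notions. The choice of side is immaterial, because $K$-theory does not distinguish a category from its opposite.

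If $G$ acts on $\cala$, then $\cala[G]$ has the same objects as $\cala$. Its morphisms $X\to Y$ are the finite sums $\sum_g a_g\cdot g$ with $a_g\colon gX\to Y$, composed by the rule $(a\cdot g)(a'\cdot g')=(a\circ g(a'))\cdot gg'$. So if $R$ is the ring of $\cala$, the ring of $\cala[G]$ is the twisted group ring $R[G]$. For an infinite cyclic group whose generator $t$ acts on $\calb$ by $\Phi$, we write $\calb_\Phi[t,t^{-1}]$. Allowing only non-negative powers of $t$ gives $\calb_\Phi[t]$. The notation $\calb[\IZ^m]$ refers to the trivial action.

\subsection{Nil-categories and scaling operators}

Fix an automorphism $\Phi$ of $\calb$, and hence of $B$. An additive map $\varphi\colon M\to M$ of a $B$-module is \emph{semilinear} if $\varphi(xb)=\varphi(x)\Phi(b)$. For $i\in\IZ$ let $Mz^i$ be the group of symbols $xz^i$, $x\in M$, with the module structure
\[
(xz^i)\cdot b=\bigl(x\,\Phi^{-i}(b)\bigr)z^i .
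\]
The functor $M\mapsto Mz^i$ is exact and preserves finitely presented modules and projective modules. For semilinear $\varphi$ and $i\ge0$ the map $Mz^i\to M$, $xz^i\mapsto\varphi^i(x)$, is $B$-linear.

Let $\bfC$ be an essentially small full subcategory of $B$-modules which is closed under extensions. Let $\Nil(\bfC)$ be the exact category of pairs $(M,\varphi)$ with $M\in\bfC$ and $\varphi$ semilinear and nilpotent. Its morphisms are the $B$-linear maps commuting with the endomorphisms, and exactness is tested on the underlying modules. For $n\ge0$ put
\[
\Kbar_n(\Nil(\bfC))=\operatorname{coker}\bigl(K_n(\bfC)\to K_n(\Nil(\bfC))\bigr),
\]
where the map of Quillen $K$-groups is induced by $M\mapsto(M,0)$.

\begin{definition}[Scaling operator]
For an integer $N$, denote by $S_N$ the exact endofunctor $(P,\varphi)\mapsto(P,N\varphi)$ of $\Nil(\bfP)$, and also the induced endomorphism of $\Kbar_n(\Nil(\bfP))$.
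\end{definition}

\subsection{Results from the literature}

\begin{theorem}[{Quillen~\cite[\S\S2--5]{Quillen}}]\label{the:Quillen}
The $K$-groups of exact categories commute with directed unions and have the following properties.
\begin{enumerate}
\item \emph{Additivity.} A short exact sequence $0\to E'\to E\to E''\to0$ of exact functors gives $E_*=E'_*+E''_*$;
\item \emph{Resolution.} Let $\bfC\subseteq\bfD$ be a full subcategory closed under extensions and under kernels of admissible epimorphisms. If every object of $\bfD$ has a finite resolution by objects of $\bfC$, then the inclusion induces $K_*(\bfC)\cong K_*(\bfD)$;
\item \emph{D\'evissage.} Let $\bfD$ be abelian and let $\bfC\subseteq\bfD$ be a full subcategory closed under subobjects, quotients, and finite sums. If every object of $\bfD$ has a finite filtration with quotients in $\bfC$, then the inclusion induces $K_*(\bfC)\cong K_*(\bfD)$.
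\end{enumerate}
\end{theorem}

\begin{theorem}[{Twisted Bass--Heller--Swan decomposition~\cite[Theorems~0.1 and~0.4]{LSBHS}}]\label{the:BHS}\
\begin{enumerate}
\item\label{the:BHS:split} Let $\mathbf{T}$ be the mapping torus of $\bfK(\Phi^{-1})\colon\bfK(\calb)\to\bfK(\calb)$. For $n\in\IZ$ there is a natural isomorphism
\[
\pi_n(\mathbf{T})\oplus\NK_n(\calb,\Phi)\oplus\NK_n(\calb,\Phi^{-1})
\xrightarrow{\cong}K_n(\calb_\Phi[t,t^{-1}]);
\]
\item\label{the:BHS:nil} For $n\ge1$ we have $\NK_n(\calb,\Phi)\cong\Kbar_{n-1}(\Nil(\bfP))$.
\end{enumerate}
\end{theorem}

In~\cite{LSBHS} the objects of the Nil-category are nilpotent morphisms $\nu\colon\Phi(X)\to X$ in the idempotent completion of $\calb$. Such a $\nu$ corresponds to the semilinear map $x\mapsto\nu\circ\Phi(x)$ of the module represented by $X$.

To reach the degrees $n\le0$ we use Hilbert's basis and syzygy theorems, see~\cite[Chapter~XII]{Bass} for rings and~\cite{BL} for additive categories.

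\begin{theorem}\label{the:Hilbert}
If $\cala$ is regular, then so is $\cala[\IZ]$.
\end{theorem}

\section{The kernel of a scaling operator}\label{sec:kernel}

In this section $\calb$ and $\Phi$ are arbitrary and $n\ge0$. For $(P,\varphi)$ in $\Nil(\bfP)$ and $j\in\IZ$ put
\[
L=\bigoplus_{i\in\IZ}Pz^i,\qquad L_j=\bigoplus_{i\ge j}Pz^i .
\]
The \emph{shift} $xz^i\mapsto xz^{i+1}$ is semilinear and maps each $L_j$ into itself. The map
\[
\sigma\colon L\to L,\qquad xz^i\mapsto\varphi(x)z^{i-1},
\]
is $B$-linear and commutes with the shift. If $\varphi^D=0$, then $\sigma^D=0$. Hence for every polynomial $f\in1+s\IZ[s]$ the map $f(\sigma)$ is an automorphism of $L$, and its inverse is a polynomial in $\sigma$ of degree less than $D$.

\begin{lemma}\label{lem:functors}
Let $f\in1+s\IZ[s]$ and $k-j\ge\deg f$. Sending $(P,\varphi)$ to $L_j/f(\sigma)L_k$, equipped with the shift, defines an exact endofunctor of $\Nil(\bfP)$. It induces an endomorphism $[L_j/f(\sigma)L_k]$ of $\Kbar_n(\Nil(\bfP))$, and $[L_j/L_k]=0$.
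\end{lemma}

\begin{proof}
The bound on $\deg f$ gives $f(\sigma)L_k\subseteq L_j$. Since $f(\sigma)(xz^i)$ is $xz^i$ plus terms of lower degree, division with remainder yields a decomposition of $B$-modules
\begin{equation}\label{eq:division}
L_j=f(\sigma)L_k\oplus\bigoplus_{j\le i<k}Pz^i .
\end{equation}
So the quotient lies in $\bfP$ and is an exact functor of $(P,\varphi)$. If $\varphi^D=0$, then $f(\sigma)^{-1}L_{k+D}\subseteq L_k$. Thus $L_{k+D}\subseteq f(\sigma)L_k$, and the shift is nilpotent on the quotient.

The functor $L_j/L_k$ has a finite filtration with quotients $L_i/L_{i+1}=(Pz^i,0)$. By additivity it induces the zero map $K_n(\Nil(\bfP))\to\Kbar_n(\Nil(\bfP))$. On objects $(P,0)$ the functor $L_j/f(\sigma)L_k$ agrees with $L_j/L_k$. Therefore it preserves the image of $K_n(\bfP)$ and induces an endomorphism of the cokernel.
\end{proof}

\begin{lemma}\label{lem:power}
For every integer $q\ge0$ we have $[L_0/(1-\sigma)^qL_q]=q\cdot\id$.
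\end{lemma}

\begin{proof}
Put $u=1-\sigma$. By~\eqref{eq:division} the map $P=Pz^0\to L_0/uL_1$ is bijective, and $xz\equiv\varphi(x)z^0$ modulo $uL_1$. So $L_0/uL_1$ is naturally isomorphic to $(P,\varphi)$, and $[L_0/uL_1]=\id$. For $i\ge0$ there are short exact sequences of functors of the kind considered in Lemma~\ref{lem:functors}:
\begin{gather*}
0\to L_i/uL_{i+1}\to L_0/uL_{i+1}\to L_0/L_i\to0,\\
0\to L_1/L_{i+1}\xrightarrow{\;u\;}L_0/uL_{i+1}\to L_0/uL_1\to0,\\
0\to L_i/uL_{i+1}\xrightarrow{\;u^i\;}L_0/u^{i+1}L_{i+1}\to L_0/u^iL_i\to0 .
\end{gather*}
By additivity the first two give $[L_i/uL_{i+1}]=[L_0/uL_{i+1}]=[L_0/uL_1]=\id$. The third then gives the claim by induction on $q$.
\end{proof}

\begin{theorem}\label{the:kernel}
Let $N\ge1$. If $y\in\Kbar_n(\Nil(\bfP))$ satisfies $S_N(y)=0$, then a power of $N$ annihilates $y$.
\end{theorem}

\begin{proof}
For $D\ge1$ let $\Nil(\bfP)_D$ be the full subcategory of objects with $\varphi^D=0$. It is an exact category, being closed under extensions in the abelian category of all pairs $(M,\varphi)$ with $\varphi^D=0$. As $\Nil(\bfP)$ is the directed union of these subcategories, $y$ comes from $K_n(\Nil(\bfP)_D)$ for some $D$.

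Put $q=N^{2D}$. For $0<i<D$ we have $i\binom qi=q\binom{q-1}{i-1}$. So for every prime $p$ dividing $N$ the $p$-adic valuation satisfies
\[
v_p\tbinom qi\ \ge\ 2D\,v_p(N)-v_p(i)\ \ge\ D\,v_p(N).
\]
Hence $N^i$ divides $\binom qi$, and
\[
g(s)=\sum_{0\le i<D}(-1)^iN^{-i}\tbinom qi\,s^i
\]
lies in $1+s\IZ[s]$. It has degree at most $q$ and satisfies $(1-s)^q\equiv g(Ns)$ modulo $s^D$.

On $\Nil(\bfP)_D$ we therefore have $(1-\sigma)^q=g(N\sigma)$. Replacing $\varphi$ by $N\varphi$ changes neither the $L_j$ nor the shift, and replaces $\sigma$ by $N\sigma$. So on $\Nil(\bfP)_D$ the functor $L_0/(1-\sigma)^qL_q$ equals $S_N$ followed by $L_0/g(\sigma)L_q$. Lemma~\ref{lem:power} now gives
\[
q\cdot y=[L_0/g(\sigma)L_q]\bigl(S_N(y)\bigr)=0. \qedhere
\]
\end{proof}

\section{Scaling by the order of a finite group}\label{sec:averaging}

In this section a finite group $F$ acts on a regular coherent additive category $\cala$ with ring $R$. We take $\calb=\cala[F]$, so that $B=R[F]$. The automorphism $\Phi$ of $\calb$ is arbitrary, and $n\ge0$.

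A $B$-module is an $R$-module with a compatible right $F$-action. Finitely generated free $B$-modules are finitely generated free over $R$. Hence a $B$-module is finitely presented if and only if it is finitely presented over $R$, and these modules form an abelian category $\bfM$. Let $\bfH\subseteq\bfM$ consist of the modules which have a finite resolution by modules in $\bfP$.

\begin{lemma}\label{lem:compare}
We have $\Kbar_n(\Nil(\bfM))=0$, and the inclusion induces an isomorphism $\Kbar_n(\Nil(\bfP))\xrightarrow{\cong}\Kbar_n(\Nil(\bfH))$.
\end{lemma}

\begin{proof}
An object $(M,\varphi)$ of the abelian category $\Nil(\bfM)$ has the finite filtration by the submodules $\varphi^i(M)$. These lie in $\bfM$, being images of linear maps $Mz^i\to M$, and $\varphi$ vanishes on the successive quotients. D\'evissage gives the first claim.

Consider $(M,\varphi)$ in $\Nil(\bfH)$ with $\varphi^D=0$, and choose an epimorphism $\pi\colon P\to M$ with $P\in\bfP$. Equip $\bigoplus_{0\le i<D}Pz^i$ with the shift, setting $z^D=0$. This object of $\Nil(\bfP)$ maps onto $(M,\varphi)$ by $xz^i\mapsto\varphi^i(\pi(x))$. The kernel lies in $\Nil(\bfH)$, and has smaller projective dimension over $B$ unless $M$ is projective. So every object of $\Nil(\bfH)$ has a finite resolution by objects of $\Nil(\bfP)$. The resolution theorem applies to both $\Nil(\bfP)\subseteq\Nil(\bfH)$ and $\bfP\subseteq\bfH$, and the second claim follows.
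\end{proof}

\begin{theorem}\label{the:averaging}
The operator $S_{|F|}$ is zero on $\Kbar_n(\Nil(\bfP))$.
\end{theorem}

\begin{proof}
For a $B$-module $M$ put $JM=M\otimes_\IZ\IZ[F]$, where $R$ acts on the first factor and $F$ acts diagonally. The map $x\otimes rh\mapsto xrh\otimes h$, for $r\in R$ and $h\in F$, identifies the induced module $M\otimes_RB$ with $JM$. Induction from $R$ to $B$ is exact and preserves finitely generated projective modules. Hence $J$ is exact and maps $\bfP$ to $\bfP$. Since $\cala$ is regular coherent, $J$ maps $\bfM$ to $\bfH$.

Consider the natural $B$-linear maps
\[
\iota\colon M\to JM,\quad x\mapsto\sum_{h\in F}x\otimes h,
\qquad\qquad
\epsilon\colon JM\to M,\quad x\otimes h\mapsto x .
\]
The map $\epsilon$ is surjective and $\epsilon\iota=|F|\cdot\id$. If $\varphi$ is semilinear and nilpotent, then so is $\iota\varphi\epsilon$, because $(\iota\varphi\epsilon)^k=|F|^{k-1}\iota\varphi^k\epsilon$. We obtain an exact functor
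\[
U\colon\Nil(\bfM)\to\Nil(\bfH),\qquad(M,\varphi)\mapsto(JM,\iota\varphi\epsilon).
\]
It sends $(M,0)$ to $(JM,0)$, and so induces a map on $\Kbar_n$.

For $(P,\varphi)$ in $\Nil(\bfP)$ there is a natural short exact sequence in $\Nil(\bfP)$
\[
0\to(\ker\epsilon,0)\to U(P,\varphi)\xrightarrow{\;\epsilon\;}(P,|F|\varphi)\to0,
\]
whose terms are exact functors of $(P,\varphi)$. By additivity and Lemma~\ref{lem:compare}, the operator $S_{|F|}$ is the composite
\[
\Kbar_n(\Nil(\bfP))\to\Kbar_n(\Nil(\bfM))\xrightarrow{\;U_*\;}\Kbar_n(\Nil(\bfH))\cong\Kbar_n(\Nil(\bfP)).
\]
The second group is zero, again by Lemma~\ref{lem:compare}.
\end{proof}

\section{Proof of Theorem~\ref{the:nil} and Theorem~\ref{the:main}}

\begin{proof}[Proof of Theorem~\ref{the:nil}]
The untwisted case of Theorem~\ref{the:BHS}~\eqref{the:BHS:split} exhibits $K_n(\mathcal C)$ as a natural direct summand of $K_{n+1}(\mathcal C[\IZ])$ for every additive category $\mathcal C$. Applying this to $\calb_\Phi[t]\to\calb$ shows that $\NK_n(\calb,\Phi)$ is a direct summand of $\NK_{n+1}(\calb[\IZ],\Phi[\IZ])$. The hypotheses pass from $\calb$ to $\calb[\IZ]$. This is clear in~\eqref{the:nil:char}. In~\eqref{the:nil:group} we have $\cala[F][\IZ]=\cala[\IZ][F]$, the category $\cala[\IZ]$ is regular by Theorem~\ref{the:Hilbert}, and invertible primes stay invertible. So we may assume $n\ge1$ and, by Theorem~\ref{the:BHS}~\eqref{the:BHS:nil}, replace $\NK_n(\calb,\Phi)$ by $\Kbar_{n-1}(\Nil(\bfP))$.

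\eqref{the:nil:group} By Cauchy's theorem we can write $|F|=N'N$, where $N'$ is invertible in $\cala$ and all prime factors of $N$ lie in $\calp(F,\cala)$. Multiplication by $N'$ is bijective on every $B$-module, so $S_{N'}$ is an automorphism. Since $S_{N'}\circ S_N=S_{|F|}=0$ by Theorem~\ref{the:averaging}, we get $S_N=0$. Now apply Theorem~\ref{the:kernel}.

\eqref{the:nil:char} Here $S_N$ sends $(P,\varphi)$ to $(P,0)$ and so induces zero. Apply Theorem~\ref{the:kernel} again.
\end{proof}

It remains to carry out the standard reduction, which is the same as in~\cite[Section~9]{Lueck}. Let $\FBC$ be the family of subgroups of $G$ which are finite or of the form $F\rtimes\IZ$ with $F$ finite. We use two general facts, neither of which involves regularity.
\begin{itemize}
\item \emph{Davis--Quinn--Reich}~\cite[Corollary~1.2 and Remark~1.6]{DQR}. For every additive category $\cala$ with $G$-action, the map $E_{\FBC}(G)\to E_{\VCYC}(G)$ induces an isomorphism on $H_*^G(-;\bfK_\cala)$.
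\item \emph{Transitivity Principle}~\cite[Theorem~3.3]{BEL}. Let $\mathcal H^?_*$ be an equivariant homology theory over $G$. If $\mathcal H_*^V(E_{\FIN}(V))\to\mathcal H_*^V(V/V)$ is bijective for every $V\in\FBC$, then so is $\mathcal H_*^G(E_{\FIN}(G))\to\mathcal H_*^G(E_{\FBC}(G))$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Since localization is exact and commutes with direct sums, $H^?_*(-;\bfK_\cala)\otimes\IZ[\calp^{-1}]$ is an equivariant homology theory over $G$. By the two facts above, it suffices to show for $V\in\FBC$ and $n\in\IZ$ that
\begin{equation}\label{eq:assembly}
H_n^V(E_{\FIN}(V);\bfK_\cala)\to K_n(\cala[V])
\end{equation}
is bijective after inverting $\calp$. This is trivial for finite $V$, so let $V=F\rtimes\langle t\rangle$ with $F$ finite and $t$ of infinite order. Then $\cala[V]=\cala[F]_\Phi[t,t^{-1}]$, where $\Phi(X)=tX$ and $\Phi(a\cdot h)=t(a)\cdot tht^{-1}$.

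The real line, on which $V$ acts through $V/F$ by translations, is a model for $E_{\FIN}(V)$. It has one orbit of vertices and one orbit of edges, both of type $V/F$. This identifies~\eqref{eq:assembly} with the inclusion of the mapping torus summand in Theorem~\ref{the:BHS}~\eqref{the:BHS:split}, see~\cite{LSsplit} and, for rings,~\cite[Lemma~3.1]{DQR}. So~\eqref{eq:assembly} is injective with cokernel
\[
\NK_n(\cala[F],\Phi)\oplus\NK_n(\cala[F],\Phi^{-1}).
\]
As $\calp(F,\cala)\subseteq\calp$, this group vanishes after inverting $\calp$ by Theorem~\ref{the:nil}~\eqref{the:nil:group}.
\end{proof}

\begin{remark}[Non-Noetherian coefficients]
Regularity was used only to ensure that $\cala[\IZ^m]$ is regular coherent for every $m\ge0$. Theorem~\ref{the:main} and Theorem~\ref{the:nil}~\eqref{the:nil:group} therefore hold under this weaker hypothesis, with the same proof.
\end{remark}

\begin{thebibliography}{99}

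\bibitem{BEL}
A.~Bartels, S.~Echterhoff, and W.~L\"uck.
Inheritance of isomorphism conjectures under colimits.
In \emph{$K$-theory and noncommutative geometry}, pages 41--70. European Mathematical Society, 2008.

\bibitem{BL}
A.~Bartels and W.~L\"uck.
Vanishing of Nil-terms and negative $K$-theory for additive categories.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2024. arXiv:2002.03412.

\bibitem{BR}
A.~Bartels and H.~Reich.
Coefficients for the Farrell--Jones conjecture.
\emph{Adv. Math.}, 209:337--362, 2007.

\bibitem{Bass}
H.~Bass.
\emph{Algebraic $K$-theory}.
W.~A.~Benjamin, New York--Amsterdam, 1968.

\bibitem{CPT}
T.~Chinburg, G.~Pappas, and M.~J.~Taylor.
The Nil $K$-groups of finite groups. With an appendix by M.~Morrow.
Preprint, arXiv:2609.13908, 2026.

\bibitem{DQR}
J.~F.~Davis, F.~Quinn, and H.~Reich.
Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach.
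\emph{J. Topol.}, 4(3):505--528, 2011.

\bibitem{Farrell}
F.~T.~Farrell.
The nonfiniteness of Nil.
\emph{Proc. Amer. Math. Soc.}, 65(2):215--216, 1977.

\bibitem{Grunewald}
J.~Grunewald.
The behavior of Nil-groups under localization and the relative assembly map.
\emph{Topology}, 47(3):160--202, 2008.

\bibitem{HL}
I.~Hambleton and W.~L\"uck.
Induction and computation of Bass Nil groups for finite groups.
\emph{Pure Appl. Math. Q.}, 8(1):199--219, 2012.

\bibitem{KT}
A.~O.~Kuku and G.~Tang.
Higher $K$-theory of group-rings of virtually infinite cyclic groups.
\emph{Math. Ann.}, 325:711--726, 2003.

\bibitem{Lueck}
W.~L\"uck.
Relative assembly maps and the $K$-theory of Hecke algebras in prime characteristic.
arXiv:2402.05278, version of July 2024.

\bibitem{LR}
W.~L\"uck and H.~Reich.
The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory.
In \emph{Handbook of $K$-theory}, pages 703--842. Springer, Berlin, 2005.

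\bibitem{LSsplit}
W.~L\"uck and W.~Steimle.
Splitting the relative assembly map, Nil-terms and involutions.
\emph{Ann. K-Theory}, 1(4):339--377, 2016.

\bibitem{LSBHS}
W.~L\"uck and W.~Steimle.
A twisted Bass--Heller--Swan decomposition for the algebraic $K$-theory of additive categories.
\emph{Forum Math.}, 28(1):129--174, 2016.

\bibitem{Quillen}
D.~Quillen.
Higher algebraic $K$-theory.~I.
In \emph{Algebraic $K$-theory~I}, Lecture Notes in Math.~341, pages 85--147. Springer, Berlin, 1973.

\bibitem{Sosnilo}
V.~Sosnilo.
$\mathbb{A}^1$-invariance of localizing invariants.
arXiv:2211.05602, 2022.

\bibitem{Stienstra}
J.~Stienstra.
Operations in the higher $K$-theory of endomorphisms.
In \emph{Current trends in algebraic topology, Part~1}, CMS Conf. Proc.~2, pages 59--115. Amer. Math. Soc., 1982.

\bibitem{Vorst}
T.~Vorst.
Localization of the $K$-theory of polynomial extensions.
\emph{Math. Ann.}, 244:33--53, 1979.

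\bibitem{Waldhausen}
F.~Waldhausen.
Algebraic $K$-theory of generalized free products.
\emph{Ann. of Math. (2)}, 108:135--256, 1978.

\bibitem{Weibel}
C.~A.~Weibel.
Mayer--Vietoris sequences and module structures on $NK_*$.
In \emph{Algebraic $K$-theory, Evanston 1980}, Lecture Notes in Math.~854, pages 466--493. Springer, Berlin, 1981.

\end{thebibliography}

\end{document}
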